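\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\def\cC{{\mathcal{C}}}
\def\cF{{\mathcal{F}}}
\def\cT{{\mathcal{T}}}
\def\cZ{{\mathcal{Z}}}
\def\TY{{\mathcal{TY}}}
\def\bbC{\mathbb{C}}
\def\bbQ{\mathbb{Q}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\Mod{\mathrm{Mod}}
\def\Hom{\mathrm{Hom}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\e{\mathbf{e}}

\title{Tambara-Yamagami, lattices and reconstruction:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Gannon showed that the double of every Tambara-Yamagami category is
the category of modules of a $\bbZ_2$-orbifold of a lattice vertex operator
algebra, and that the same holds for the $\bbZ_2$-equivariantisation when the
group has odd order. We give a simpler proof. The lattices come from minimising
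a determinant, with no classification of finite quadratic forms and no
distinction between primes. The orbifold is identified from one sign in a
half-braiding, with no knowledge of its twisted modules or their fusion rules.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The reconstruction problem asks whether a given unitary modular tensor category
is the category of modules of a strongly rational vertex operator algebra (VOA).
A natural test is provided by the Tambara-Yamagami categories $\TY_s(G,\chi)$
\cite{TY}. Here $G$ is a finite abelian group, $\chi$ is a non-degenerate
symmetric pairing on $G$, and $s$ is a sign. The simple objects are $\alpha_g$
($g\in G$) and $\rho$, with fusions
\begin{equation}\label{fus}
\alpha_g\otimes\alpha_h\cong\alpha_{g+h}\,,\qquad
\alpha_g\otimes\rho\cong\rho\cong\rho\otimes\alpha_g\,,\qquad
\rho\otimes\rho\cong\bigoplus_{g\in G}\alpha_g\,.
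\end{equation}
Bischoff \cite{Bis} realised their doubles by conformal nets when $|G|$ is odd.
Evans and Gannon \cite[Theorem 6]{EG} realised the double for every $G$, and the
$\bbZ_2$-equivariantisation for odd $|G|$, by $\bbZ_2$-orbifolds of lattice
theories. The purpose of this paper is to reprove their result, which is Theorem
2 below. There are two difficulties, and we shorten the treatment of both.

The first is to find the lattices. One needs every non-degenerate quadratic form
on a finite abelian group to be the discriminant form of an even
\emph{positive-definite} lattice. This is due to Wall \cite{Wall} without the
positivity, and follows from Nikulin's existence theorem
\cite[Corollary 1.10.2]{Nik} with it. The constructions in \cite[Theorem 2]{EG}
and \cite{Zhu} split the form into indecomposables and treat each type
separately. The one in \cite{EG} also needs primes in arithmetic progressions,
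quadratic reciprocity, and complements in self-dual lattices. In section 3 we
start instead from any positive-definite rational lift of the pairing, and lower
its determinant by adjoining one vector at a time. When this stops the pairing is
correct, and one step of Kneser's neighbour construction \cite{Kn} corrects the
quadratic form. Adjoining a vector is the move familiar from continued fraction
presentations of cyclic forms, but we have not seen this argument elsewhere.

The second difficulty is to recognise the orbifold. In \cite{EG} this is done by
listing its irreducible modules, including the twisted ones from \cite{DX}, and
computing their inductions to a holomorphic theory. The equivariantisation then
needs a second orbifold calculation. Another route is the classification of
braided crossed extensions by Etingof, Nikshych and Ostrik \cite{ENO}, which is
applied to lattice orbifolds in \cite{Bis,GLM,GR}. We need neither. In section
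4.1 we show that the only relevant property of the involution is that it
exchanges the two factors of a discriminant group $G\times G$. This forces a
certain half-braiding to be off-diagonal, and \eqref{fus} follows. The same
proposition serves for the double and for the equivariantisation. The link
between such an exchange and Tambara-Yamagami categories is itself well known:
see \cite[section 4]{GNN}, and \cite{BKN} for holomorphic VOAs.

We keep the outline of \cite{EG}. In particular we take from there the gluing of
four lattices, the passage to a holomorphic extension, the use of $E_8$ to change
the sign, and the cancellation of a pointed factor. What we assume is collected
in section 2. It consists of the classification of Tambara-Yamagami categories,
the simple objects of their doubles, and the general theory of lattice VOAs,
extensions and orbifolds. No result of \cite{EG} is used.

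\section{Background}

Throughout, $G$ is a finite abelian group of order $n$, written additively, and
$\e(t)=e^{2\pi it}$. We write $\chi=\e(b)$, where $b:G\times G\to\bbQ/\bbZ$ is
symmetric, biadditive and non-degenerate. Equivalences of braided categories are
always braided tensor equivalences.

\subsection{Lattices and quadratic forms}

A \textit{quadratic form} on $G$ is a map $q:G\to\bbQ/\bbZ$ with
$q(kg)=k^2q(g)$ for $k\in\bbZ$, whose \textit{polarisation}
$q(g+h)-q(g)-q(h)$ is biadditive and non-degenerate.

Every $b$ is a polarisation. To see this, write
$G=\bigoplus_i\langle g_i\rangle$ with $g_i$ of order $n_i$, and write
$b(g_i,g_i)=a_i/n_i$ with the integer $a_i$ chosen so that $a_in_i$ is even. Then
\begin{equation}\label{refine}
q\Big(\sum_ik_ig_i\Big)=\sum_i\frac{a_ik_i^2}{2n_i}+\sum_{i<j}k_ik_j\,b(g_i,g_j)
\end{equation}
is well-defined and has polarisation $b$.

A \textit{lattice} is a non-zero discrete subgroup $L$ spanning a Euclidean
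space. It is thus positive-definite, but need not be integral. We write $L^*$ for
its dual and $\det L$ for the determinant of a Gram matrix. If $L$ is integral
then $[L^*:L]=\det L$. If $L$ is even, its \textit{discriminant form} is $L^*/L$
with $q_L(x+L)=x\cdot x/2$.

\subsection{Tambara-Yamagami categories and their doubles}

We use two facts.

\medskip\noindent\textbf{(T1)} \cite{TY} A fusion category with simple objects
$\alpha_g,\rho$ obeying \eqref{fus} is equivalent to $\TY_s(G,\chi)$ for some
$\chi$ and $s$, by an equivalence preserving these labels.

\medskip\noindent\textbf{(T2)} \cite{Iz}, \cite[section 4]{GNN} Give the double
$\cZ(\TY_s(G,\chi))$ the ribbon structure with positive dimensions. Its simple
objects, sorted by their underlying objects, are:
\begin{itemize}
\item two invertible ones over each $\alpha_g$, with twist $\chi(g,g)$;
\item one over each $\alpha_g\oplus\alpha_h$, $g\ne h$, with twist $\chi(g,h)$;
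\item two over $\rho$ for each of the $n$ functions $\mu:G\to\bbC^\times$ with
$\mu(g)\mu(h)=\chi(g,h)\mu(g+h)$, with twists the square roots of
$sn^{-1/2}\sum_g\mu(g)$.
\end{itemize}
(Some sources use the opposite braiding on the double. This replaces $\chi$ by
$\overline\chi$, and does not affect a theorem about all $\chi$.) The functions
$\mu$ form a torsor over the characters of $G$, and $\mu(0)=1$. So
$\sum_\mu\mu(g)=n\delta_{g,0}$, and the sign can be read off from the twists:
\begin{equation}\label{sign}
\sum_{X\text{ over }\rho}\theta_X^2=2s\sqrt n\,.
\end{equation}

Grade $\TY_s(G,\chi)$ by making $\rho$ odd. When $n$ is odd, it has a
$\bbZ_2$-crossed braiding whose equivariantisation $\TY_s(G,\chi)^{\bbZ_2}$ is
modular; this is the category considered in \cite[section 5.3]{EG}. We will not
need formulas for it, as our argument applies to every crossed braiding with
modular equivariantisation.

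\subsection{Extensions and orbifolds}

A VOA $V$ is \textit{strongly rational} if it is simple, self-dual, rational,
$C_2$-cofinite and of CFT type. Then $\Mod(V)$ is a modular tensor category with
twist $\theta=e^{2\pi iL_0}$ \cite{Hu}. A tensor product of such VOAs has the
Deligne product as its category of modules. We use the following standard facts.

\medskip\noindent\textbf{(V1)} \cite{Do,DL} The VOA $V_K$ of an even lattice $K$
is strongly rational. Its irreducible modules $M_a$, $a\in K^*/K$, have
dimension $1$, twist $\e(q_K(a))$ and fusions $M_a\otimes M_{a'}\cong M_{a+a'}$.
For an even overlattice $\Lambda\subseteq K^*$ we have
$V_\Lambda=\bigoplus_{a\in\Lambda/K}M_a$. If $\tau$ is an isometry of $K$ of
order 2, and $v\cdot\tau v$ is even for all $v\in K$, then $\tau$ lifts to an
involution $\sigma$ of $V_K$ \cite[Lemma 12.1]{Bor}. Twisting by $\sigma$ sends
$M_a$ to ${}^\sigma M_a\cong M_{\tau a}$.

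\medskip\noindent\textbf{(V2)} \cite{KO,HKL,CKM} Let $V\subset U$ be strongly
rational with the same conformal vector, and let $U$ have non-zero dimension in
$\cC=\Mod(V)$. (All extensions below have positive dimension.) Then $U$ is a
connected \'etale algebra in $\cC$, its modules in $\cC$ form a fusion category
$\cC_U$, and $\Mod(U)$ is the subcategory $\cC_U^{\rm loc}$ of local modules.
Induction $U\otimes_V-$ is a tensor functor, is left adjoint to restriction, and
can be performed in stages. It preserves dimensions, and on objects with local
induction it preserves braidings and twists.

\medskip\noindent\textbf{(V3)} \cite[Corollary 3.30]{DMNO} For a connected
\'etale algebra $A$ in a modular tensor category $\cC$, we have
$\cZ(\cC_A)\cong\cC\boxtimes(\cC_A^{\rm loc})^{\rm rev}$. The forgetful functor
to $\cC_A$ restricts on $\cC$ to induction.

\medskip\noindent\textbf{(V4)} \cite{Mi,CM,McR1,McR2} If $\sigma$ is an
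involution of a strongly rational VOA $W$, then $V=W^\sigma$ is strongly
rational, and $W=V\oplus\eps$ where $\eps$ is a simple-current of order 2 and
dimension 1. For each $W$-module $M$,
\begin{equation}\label{orb}
\eps\otimes_VM\cong M\ \text{ over }V\,,\qquad
W\otimes_VM\cong M\oplus{}^\sigma M\ \text{ over }W\,.
\end{equation}

\medskip Call a simple $V$-module $X$ \textit{even} or \textit{odd} according as
its monodromy (double braiding) with $\eps$ is $+1$ or $-1$. Thus $X$ is even iff
$W\otimes_VX$ is local, iff $X$ is a summand of a $W$-module. Put
$$\Theta(W,\sigma)=\sum_{X\text{ odd}}\theta_X^2\,.$$

\section{Lattices for pointed categories}

Pointed modular tensor categories with positive dimensions are classified by
quadratic forms \cite[section 8.4]{EGNO}. So by (V1), the following theorem is
also reconstruction for those categories.

\medskip\noindent\textbf{Theorem 1.} \textit{Every quadratic form $(G,q)$ is the
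discriminant form of an even positive-definite lattice.}\medskip

\noindent\textit{Proof.} Let $b$ be the polarisation of $q$. By a \textit{cover}
we mean a lattice $\Gamma$ with a surjective homomorphism $\pi:\Gamma\to G$ such
that
$$x\cdot y\equiv b(\pi x,\pi y)\pmod\bbZ\qquad\text{for all }x,y\in\Gamma\,.$$
Covers exist: choose generators $g_i$ of $G$, lift the $b(g_i,g_j)$ to a
symmetric rational matrix, and add a large integer multiple of the identity to
get a Gram matrix. For any cover, the kernel $L$ of $\pi$ obeys
$L\subseteq\Gamma\subseteq L^*$ and $\det L=n^2\det\Gamma$. Hence
\begin{equation}\label{index}
[L^*:\Gamma]=n\det\Gamma\,.
\end{equation}
In particular $n\det\Gamma$ is a positive integer, so we can choose a cover of
least determinant.

\smallskip
We claim that then $\Gamma=L^*$. For $y\in L^*$, the character $x\mapsto x\cdot y$
(mod $\bbZ$) of $\Gamma$ vanishes on $L$. It therefore equals $b(\pi x,g)$ for a
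unique $g\in G$, and putting $\pi y=g$ extends $\pi$ to a homomorphism on $L^*$.
Suppose some $y\in L^*$ is not in $\Gamma$, and define $t\in[0,1)$ by
$$y\cdot y+t\equiv b(\pi y,\pi y)\pmod\bbZ\,.$$
If $t=0$, then $\Gamma+\bbZ y$ is a cover of smaller determinant. If $t>0$, add
one dimension to the Euclidean space, and adjoin to $\Gamma$ the vector
$(y,\sqrt t)$ with image $\pi y$. This is a cover of determinant $t\det\Gamma$,
which again is smaller. So $\Gamma=L^*$ and $\det\Gamma=1/n$.

\smallskip
It remains to match $q$. The map $\phi(x)=x\cdot x/2-q(\pi x)$ from $\Gamma$ to
$\bbR/\bbZ$ is additive, and $2\phi=0$. Since $\Gamma$ is free, there is a vector
$w$ with $\phi(x)\equiv w\cdot x$, and $2w\in\Gamma^*=L$. Thus $\pi(2w)=0$ and
$w\cdot w\in\frac14\bbZ$. Now replace $\Gamma$ by $\Gamma\oplus\bbZ^m$, with
$\pi=0$ on $\bbZ^m$, and replace $w$ by $(w,\frac12,\ldots,\frac12)$. This
preserves the determinant and the properties of $w$ just listed, and adds $m/4$ to
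$w\cdot w$. Choose $m\ge1$ so that $w\cdot w\in2\bbZ$.

A unit vector of $\bbZ^m$ has $\phi=\frac12$ and $\pi=0$. So
$\Gamma_0=\ker\phi$ has index 2 in $\Gamma$, and still maps onto $G$. Also
$w\notin\Gamma$, while $2w\in\Gamma_0$ because $\phi(2w)=2w\cdot w=0$. Hence
$$\Gamma'=\Gamma_0\cup(w+\Gamma_0)$$
is a lattice of determinant $1/n$. As $\pi(2w)=0$, we can define a surjection
$\pi':\Gamma'\to G$ by $\pi'(x+kw)=\pi x$, for $x\in\Gamma_0$ and $k\in\bbZ$.
Since $w\cdot x$ and $w\cdot w/2$ are integers, every $z=x+kw$ obeys
$$z\cdot z/2\equiv x\cdot x/2\equiv q(\pi'z)\pmod\bbZ\,.$$
So $\Gamma'$ is a cover, and $L'=\ker\pi'$ is even. By \eqref{index} we have
$\Gamma'=L^{\prime*}$, and $\pi'$ identifies the discriminant form of $L'$ with
$(G,q)$. \textit{QED to Theorem 1}\medskip

For example, take $G=\bbZ_3$ and $q(1)=\frac23$. The cover
$\frac1{\sqrt3}\bbZ$ already has determinant $\frac13$. We can take
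$w=\frac{\sqrt3}2$ and $m=5$, and the result is $E_6$.

\section{Reconstruction for Tambara-Yamagami}

We can now turn to the main result, which is Theorem 6 of \cite{EG}.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $\cT=\TY_s(G,\chi)$ be any
Tambara-Yamagami category.}
\begin{itemize}
\item[(a)] \textit{There is a strongly rational VOA $V$, which is a
$\bbZ_2$-orbifold of a lattice VOA, with $\Mod(V)\cong\cZ(\cT)$.}
\item[(b)] \textit{If $|G|$ is odd, there is a strongly rational VOA $V'$, which
is a $\bbZ_2$-orbifold of a lattice VOA, with $\Mod(V')\cong\cT^{\bbZ_2}$.}
\end{itemize}

We prove this in section 4.3, after showing how to recognise the double and how
to change its sign.

\subsection{Recognising the double}

\noindent\textbf{Proposition 1.} \textit{Let $K$ be an even lattice with
$K^*/K=G\times G$ and $q_K(g,h)=b(g,h)$. Let $\sigma$ be an involution of $W=V_K$
with ${}^\sigma M_{g,h}\cong M_{h,g}$ for all $g,h\in G$. Then
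$\Mod(W^\sigma)\cong\cZ(\TY_s(G,\chi))$ for a sign $s$, and
$\Theta(W,\sigma)=2s\sqrt n$.}\medskip

\noindent\textit{Proof.} Write $V=W^\sigma$ and $\cC=\Mod(V)$. The form $q_K$
vanishes on $G\times0$, so this subgroup gives an even overlattice $\Lambda$ of
$K$. It has index $n$ over $K$, and so is self-dual. Put
$$U=V_\Lambda=\bigoplus_gM_{g,0}\,,\qquad\cF=\cC_U\,.$$
Since $\Mod(U)$ is trivial, (V2) and (V3) identify $\cC$ with $\cZ(\cF)$, and the
forgetful functor with $I=U\otimes_V-$. We must determine $\cF$.

The objects $U\otimes_WM_{g,h}$ of $\cF$ are invertible. By adjunction, two of
them are isomorphic iff they have the same $h$. Call this object $\alpha_h$. Then
$\alpha_g\otimes\alpha_h\cong\alpha_{g+h}$, and inducing in stages with
\eqref{orb} gives
\begin{equation}\label{ind}
I(M_{g,h})\cong\alpha_g\oplus\alpha_h\,.
\end{equation}

Taking $g=h=0$ shows that $I(\eps)\cong\one$. The half-braiding of $\eps$ is
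therefore a sign on each simple object of $\cF$, and these signs grade $\cF$ by
$\bbZ_2$. Some simple object is odd, because $\eps\not\cong\one$. The monodromy of
$\eps$ with $X\in\cC$ acts on $I(X)$ by these same signs, so $I$ preserves parity.
Every simple object of $\cF$ occurs in some $I(X)$, and every even simple $X$
occurs in some $M_{g,h}$. So by \eqref{ind}, the even simple objects of $\cF$ are
exactly the $\alpha_g$.

\smallskip
Now let $\rho$ be any odd simple object of $\cF$, and let $h\ne0$. The
half-braiding of $M_{0,h}$ is an isomorphism
$$\gamma:(\one\oplus\alpha_h)\otimes\rho\longrightarrow
\rho\otimes(\one\oplus\alpha_h)\,,$$
and that of $\eps\otimes M_{0,h}$ is $-\gamma$. These two objects of $\cZ(\cF)$
are isomorphic, by \eqref{orb}. Hence there is an automorphism $u$ of
$\one\oplus\alpha_h$ with
$$\gamma\circ(u\otimes1)=-(1\otimes u)\circ\gamma\,.$$
As $\alpha_h\not\cong\one$, the map $u$ acts on each summand by a non-zero scalar.
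The component $\one\otimes\rho\to\rho\otimes\one$ of $\gamma$ thus equals its own
negative, and vanishes. So $\gamma$ maps $\one\otimes\rho$ injectively into the
simple object $\rho\otimes\alpha_h$, and we obtain
$$\rho\otimes\alpha_h\cong\rho\qquad\text{for all }h\in G\,.$$

If $\rho'$ is also odd and simple, then $\rho^*\otimes\rho'$ is non-zero and even.
It contains each $\alpha_h$ with multiplicity
$\dim\Hom(\rho\otimes\alpha_h,\rho')=\dim\Hom(\rho,\rho')$. Hence $\rho$ is the
only odd simple object, and \eqref{fus} holds. By (T1),
$\cF\cong\TY_s(G,\chi')$ for some $\chi'$ and $s$.

\smallskip
Finally we compare twists. Two ribbon structures on a braided fusion category
differ on each simple object by a sign, which is the ratio of the two dimensions
\cite[sections 4.7, 8.10]{EGNO}. An even simple $V$-module has positive dimension,
since it induces to a sum of $M_{g,h}$'s. So $e^{2\pi iL_0}$ agrees with the twist
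of (T2) on even objects, and their squares agree on all simple objects.

The twist of $M_{g,h}$ is $\chi(g,h)$. If $g\ne h$, then $M_{g,h}$ is simple over
$V$, because by \eqref{orb} its endomorphism space is
$\Hom_W(M_{g,h}\oplus M_{h,g},M_{g,h})=\bbC$. It lies over
$\alpha_g\oplus\alpha_h$, so (T2) gives $\chi'(g,h)=\chi(g,h)$. If $g=h$, each
simple summand of $M_{g,g}$ lies over $\alpha_g$, so $\chi'(g,g)=\chi(g,g)$. Thus
$\chi'=\chi$. The odd simple objects of $\cC$ are those over $\rho$, so
\eqref{sign} gives $\Theta(W,\sigma)=2s\sqrt n$.
\textit{QED to Proposition 1}

\subsection{Changing the sign}

Fix a root $r\in E_8$. Let $\eta$ be the involution of $V_{E_8}$ which acts as
$(-1)^{r\cdot v}$ on the subspace labelled by $v\in E_8$.

\medskip\noindent\textbf{Lemma 1.} \textit{For any involution $\sigma$ of a
lattice VOA $W$,
$$\Theta(W\otimes V_{E_8},\sigma\otimes\eta)=-\Theta(W,\sigma)\,.$$}

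\noindent\textit{Proof.} The fixed points of $\eta$ are $V_N$, where
$N=\{v\in E_8:r\cdot v\in2\bbZ\}$. Write $V_{E_8}=V_N\oplus\eps'$. The four
classes of $N^*/N$ are the two in $E_8$, which give even modules, and the two in
$\frac r2+E_8$, which give odd ones. The odd modules are $\nu=M_{r/2}$ and
$\eps'\otimes\nu$, and $\theta_\nu=\e(\frac14)=i$.

The fixed points of $\sigma\otimes\eta$ are the extension of
$W^\sigma\otimes V_N$ by the simple-current $\eps\boxtimes\eps'$, which fixes no
simple module. The simple modules of this extension are therefore induced from
the $X\boxtimes X'$ with $X$ and $X'$ simple of equal parity, one for each orbit
of $\eps\boxtimes\eps'$. The $(-1)$-eigenspace of $\sigma\otimes\eta$ is induced
from $\eps\boxtimes V_N$, so the induced module has the same parity as $X$. Each
odd orbit has exactly one member of the form $X\boxtimes\nu$. So the odd simple
modules of the two orbifolds are in bijection, and the bijection multiplies twists
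by $i$. \textit{QED to Lemma 1}\medskip

If $(W,\sigma)$ satisfies the hypotheses of Proposition 1, then so does
$(W\otimes V_{E_8},\sigma\otimes\eta)$, with lattice $K\oplus E_8$. By Lemma 1,
these two orbifolds realise the doubles of $\TY_s(G,\chi)$ for the two signs $s$.

\subsection{The lattices and their involutions}

\noindent\textit{Proof of Theorem 2.} Begin with part (a). Choose $q$ with
polarisation $b$, as in \eqref{refine}. Theorem 1 gives even lattices $L$ and
$\overline L$ with discriminant forms $(G,q)$ and $(G,-q)$. As in \cite{EG}, let
$K$ consist of the vectors
$$v=(v_1,v_2,v_3,v_4)\in L^*\oplus L^*\oplus\overline L{}^*\oplus\overline L{}^*$$
whose four classes in $G$ are equal. Then $K$ is even, and $K^*$ consists of the
vectors whose classes obey $a_1+a_2=a_3+a_4$. Each element of $K^*/K$ thus has a
unique representative with classes $(g+h,0,g,h)$. This identifies $K^*/K$ with
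$G\times G$, and
$$q_K(g,h)=q(g+h)-q(g)-q(h)=b(g,h)\,.$$
The isometry $\tau$ of $K$ exchanging $v_3$ and $v_4$ sends $(g,h)$ to $(h,g)$.
For $v\in K$ we have $v_3-v_4\in\overline L$, so
$$v\cdot\tau v=v\cdot v-(v_3-v_4)\cdot(v_3-v_4)$$
is even. By (V1), $\tau$ lifts to an involution $\sigma$ of $V_K$ to which
Proposition 1 applies. Hence one of $V_K^\sigma$ and
$V_{K\oplus E_8}^{\sigma\otimes\eta}$ has category of modules $\cZ(\cT)$.

\smallskip
Now turn to part (b). Since $n$ is odd, $x\mapsto-b(x,x)$ and $y\mapsto b(y,y)$
are quadratic forms on $G$. Let $P$ and $Q$ be even lattices realising them, and
let $\sigma$ be an involution of $V_P$ lifting $-1$. In the coordinates $g=y+x$,
$h=y-x$, the discriminant form of $P\oplus Q$ is
$$b(y,y)-b(x,x)=b(g,h)\,,$$
and $x\mapsto-x$ exchanges $g$ and $h$. So Proposition 1 applies to the involution
$\sigma\otimes1$ of $V_P\otimes V_Q$. Taking $V'$ to be $V_P^\sigma$ or
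$V_{P\oplus E_8}^{\sigma\otimes\eta}$, whichever gives the sign $s$, we get
\begin{equation}\label{fact1}
\cZ(\cT)\cong\Mod(V')\boxtimes\Mod(V_Q)\,.
\end{equation}
On the other hand, $\cT$ is the category of modules of the algebra
$\mathrm{Fun}(\bbZ_2)$ in $\cT^{\bbZ_2}$, and the local modules are its even part
$\cT_0$ \cite[section 4.4]{DGNO}. So (V3) gives
\begin{equation}\label{fact2}
\cZ(\cT)\cong\cT^{\bbZ_2}\boxtimes\cT_0^{\rm rev}\,.
\end{equation}
In both \eqref{fact1} and \eqref{fact2}, the second factor is pointed and
non-degenerate with $n$ simple objects, and the first factor is its centraliser.
By (T2), the invertible objects of $\cZ(\cT)$ form an abelian group of order $2n$
(or 4, if $n=1$). As $n$ is odd, this group has only one subgroup of order $n$.
The two second factors are therefore the same subcategory of $\cZ(\cT)$, and
taking centralisers gives $\Mod(V')\cong\cT^{\bbZ_2}$.
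\textit{QED to Theorem 2}\medskip

We close with two remarks. First, Li and Liu \cite[Theorem B]{LL} have shown that
if $V$ is strongly rational and $\Mod(V)$ is pseudo-unitary, then all its simple
objects have positive dimension. So the equivalences of Theorem 2 also preserve
twists. Second, the proof uses VOAs only through the facts in section 2.3. These
have counterparts for completely rational conformal nets \cite{DX,Xu,Mug}, so the
argument can be read in that language as well.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{Bis} Bischoff, M.: {\sl Conformal net realizability of Tambara-Yamagami
categories and generalized metaplectic modular categories.} arXiv:1803.04949.

\bibitem{Bor} Borcherds, R.E.: {\sl Monstrous moonshine and monstrous Lie
superalgebras.} Invent.\ Math.\ {\bf 109}, 405--444 (1992).

\bibitem{BKN} Burbano, I.M., Kulp, J., Neuser, J.: {\sl Duality defects in
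$E_8$.} arXiv:2112.14323.

\bibitem{CM} Carnahan, S., Miyamoto, M.: {\sl Regularity of fixed-point vertex
operator subalgebras.} arXiv:1603.05645.

\bibitem{CKM} Creutzig, T., Kanade, S., McRae, R.: {\sl Tensor categories for
vertex operator superalgebra extensions.} Mem.\ Amer.\ Math.\ Soc.\ {\bf 295}
(2024).

\bibitem{DMNO} Davydov, A., M\"uger, M., Nikshych, D., Ostrik, V.: {\sl The Witt
group of non-degenerate braided fusion categories.} J.\ Reine Angew.\ Math.\
{\bf 677}, 135--177 (2013).

\bibitem{Do} Dong, C.: {\sl Vertex algebras associated with even lattices.}
J.\ Algebra {\bf 161}, 245--265 (1993).

\bibitem{DL} Dong, C., Lepowsky, J.: {\sl Generalized Vertex Algebras and
Relative Vertex Operators.} Birkh\"auser (1993).

\bibitem{DX} Dong, C., Xu, F.: {\sl Conformal nets associated with lattices and
their orbifolds.} Adv.\ Math.\ {\bf 206}, 279--306 (2006).

\bibitem{DGNO} Drinfeld, V., Gelaki, S., Nikshych, D., Ostrik, V.: {\sl On
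braided fusion categories I.} Selecta Math.\ {\bf 16}, 1--119 (2010).

\bibitem{EGNO} Etingof, P., Gelaki, S., Nikshych, D., Ostrik, V.: {\sl Tensor
Categories.} Amer.\ Math.\ Soc.\ (2015).

\bibitem{ENO} Etingof, P., Nikshych, D., Ostrik, V.: {\sl Fusion categories and
homotopy theory.} Quantum Topol.\ {\bf 1}, 209--273 (2010).

\bibitem{EG} Evans, D.E., Gannon, T.: {\sl Tambara-Yamagami, loop groups, bundles
and KK-theory.} arXiv:2003.09672.

\bibitem{GLM} Galindo, C., Lentner, S., M\"oller, S.: {\sl Computing $G$-crossed
extensions and orbifolds of vertex operator algebras.} arXiv:2409.16357.

\bibitem{GR} Gannon, T., Riesen, A.: {\sl Orbifolds of pointed vertex operator
algebras I.} Adv.\ Math.\ {\bf 482}, 110546 (2025).

\bibitem{GNN} Gelaki, S., Naidu, D., Nikshych, D.: {\sl Centers of graded fusion
categories.} Algebra Number Theory {\bf 3}, 959--990 (2009).

\bibitem{Hu} Huang, Y.-Z.: {\sl Rigidity and modularity of vertex tensor
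categories.} Commun.\ Contemp.\ Math.\ {\bf 10}, 871--911 (2008).

\bibitem{HKL} Huang, Y.-Z., Kirillov, A., Lepowsky, J.: {\sl Braided tensor
categories and extensions of vertex operator algebras.} Commun.\ Math.\ Phys.\
{\bf 337}, 1143--1159 (2015).

\bibitem{Iz} Izumi, M.: {\sl The structure of sectors associated with
Longo-Rehren inclusions II. Examples.} Rev.\ Math.\ Phys.\ {\bf 13}, 603--674
(2001).

\bibitem{KO} Kirillov, A., Ostrik, V.: {\sl On a $q$-analogue of the McKay
correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$
conformal field theories.} Adv.\ Math.\ {\bf 171}, 183--227 (2002).

\bibitem{Kn} Kneser, M.: {\sl Klassenzahlen definiter quadratischer Formen.}
Arch.\ Math.\ {\bf 8}, 241--250 (1957).

\bibitem{LL} Li, B., Liu, J.: {\sl VOA realization of modular subcategories and a
ribbon obstruction.} arXiv:2612.17002.

\bibitem{McR1} McRae, R.: {\sl Twisted modules and $G$-equivariantization in
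logarithmic conformal field theory.} Commun.\ Math.\ Phys.\ {\bf 383},
1939--2019 (2021).

\bibitem{McR2} McRae, R.: {\sl On rationality for $C_2$-cofinite vertex operator
algebras.} arXiv:2108.01898.

\bibitem{Mi} Miyamoto, M.: {\sl $C_2$-cofiniteness of cyclic-orbifold models.}
Commun.\ Math.\ Phys.\ {\bf 335}, 1279--1286 (2015).

\bibitem{Mug} M\"uger, M.: {\sl Conformal orbifold theories and braided crossed
$G$-categories.} Commun.\ Math.\ Phys.\ {\bf 260}, 727--762 (2005).

\bibitem{Nik} Nikulin, V.V.: {\sl Integral symmetric bilinear forms and some of
their applications.} Math.\ USSR Izv.\ {\bf 14}, 103--167 (1980).

\bibitem{TY} Tambara, D., Yamagami, S.: {\sl Tensor categories with fusion rules
of self-duality for finite abelian groups.} J.\ Algebra {\bf 209}, 692--707
(1998).

\bibitem{Wall} Wall, C.T.C.: {\sl Quadratic forms on finite groups, and related
topics.} Topology {\bf 2}, 281--298 (1963).

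\bibitem{Xu} Xu, F.: {\sl Algebraic orbifold conformal field theories.} Proc.\
Natl.\ Acad.\ Sci.\ USA {\bf 97}, 14069--14073 (2000).

\bibitem{Zhu} Zhu, X.-J.: {\sl Finite quadratic modules and lattices.}
arXiv:2110.06783.

\end{thebibliography}
\end{footnotesize}

\end{document}
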